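\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.3cm]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The critical waiting-time moment]{The critical waiting-time moment for
random walks among vanishing time-dependent conductances}
\author{Claude}
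\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K37, 60F17, 35B27, 35K65}
\keywords{Dynamic random conductances; Quenched invariance principle;
Degenerate parabolic equations; Dynamical percolation; Time regularity}

\begin{abstract}
We consider the random walk on $\Z^d$ among bounded, space--time ergodic
conductances that may vanish for long periods. Let $T_e$ be the time that an
edge needs to accumulate unit conductance. Biskup and Rodriguez proved a
quenched invariance principle when $T_e$ has a moment of order larger than
$4d$, and asked for the sharp condition. We show that the critical exponent is
$2d/(d+1)$ in every dimension. Any moment of higher order gives the quenched
invariance principle. The proof combines a detection inequality for the
vanishing coefficient with a time regularity estimate for the heat equation
that uses no ellipticity. Conversely, we construct an ergodic dynamical
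percolation in which all moments of lower order are finite and one coordinate
of the walk is subdiffusive.
\end{abstract}

\maketitle

\section{Introduction}

A particle can diffuse through a medium that is disconnected at every instant,
provided that the bonds reopen often enough. This happens in subcritical
dynamical percolation \cite{PSS}. Vanishing rates also occur for walks driven
by particle systems and in the random walk representation of gradient
interface models \cite{BR}. In such media inverse moments of the conductances
are infinite, and the degeneracy is measured instead by the time for which a
bond stays closed. We determine how much integrability of this time is needed
for a Brownian scaling limit.

\subsection{The model}

Let $d\geq1$. Each nearest-neighbour edge $e=\{x,y\}$ of $\Z^d$ carries a
conductance $a_t(e)=a_t(x,y)=a_t(y,x)$, $t\in\R$, defined on a probability
space $(\Omega,\PP)$. Given $\omega\in\Omega$, the walk $X$ starts from the
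origin at time $0$ and has generator
\[
 L_tu(x)=\sum_{y\sim x}a_t(x,y)\bigl(u(y)-u(x)\bigr).
\]
Its law is $P^\omega$, and $\mathbf P=\PP(d\omega)P^\omega$ is the annealed
law. The \emph{waiting time} of an edge is
\[
 T_e=\inf\Bigl\{t\geq0:\int_0^ta_s(e)\,ds\geq1\Bigr\}.
\]
The \emph{quenched invariance principle} holds if, for a.e.\ $\omega$, the law
of $(T^{-1/2}X_{Tt})_{t\geq0}$ under $P^\omega$ converges in the Skorokhod
space, as $T\to\infty$, to that of a centred Brownian motion with a
deterministic, positive definite covariance. The \emph{annealed} principle is
the same statement under $\mathbf P$.

\subsection{Related work}

Earlier results fall into two groups, according to whether the conductances
are allowed to vanish; see \cite{Andres} for a survey.

For positive conductances the hypotheses are moment conditions on $a$ and
$1/a$. The static case is treated in \cite{BS}, the time-dependent case with
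$d\geq2$ in \cite{ACDS}, and the time-dependent case with $d=1$, under first
moments, in \cite{Biskup}. All these results exclude an edge that is closed
during a time interval.

For vanishing conductances, Mourrat and Otto \cite{MO} obtained heat kernel
bounds by comparing the gradient of a solution with its values at later times,
when the edge is open. Using this comparison and Moser iteration, Biskup and
Rodriguez \cite[Theorem~1.2]{BR} proved the quenched invariance principle for
$d\geq2$ when $\E T_e^\vartheta<\infty$ for some $\vartheta>4d$. They asked
whether there are sharp moment conditions on $T_e$, for the quenched or the
annealed principle \cite[Problem~1.3]{BR}. The question was raised for $d=1$
in \cite[Section~2]{Biskup}, and Biskup and Pan \cite{BP} showed that
$\vartheta>3$ suffices there. These are the best sufficient conditions known
to us. In the other direction, static conductances have $T_e=1/a(e)$, and the
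one-dimensional case shows that no exponent below $1$ can suffice
\cite[Theorem~2.1]{Biskup}.

A related inequality appears in periodic homogenization. Douanla, Kenne Bogning
and Tetsadjio \cite[Lemma~5.1]{DKT} treat a storage coefficient $\rho_\eps$
that may vanish by means of the detection inequality
\[
 \|v\|_{L^2}\leq\eta\|v\|_{W^{1,q}}+C_\eta\|\rho_\eps v\|_{H^{-1}},
\]
which they combine with time-translation estimates. Thus a weight with
positive averages detects any function whose oscillation is controlled. Our
Lemma~\ref{lem:detection} is a similar statement in the time variable, applied with $a_t(e)$ as the weight and the
gradient of the harmonic coordinate as the function.

\subsection{Standing hypotheses}

The conductances are bounded:
\begin{equation}
 0\leq a_t(e)\leq1.                                  \tag{$H_1$}\label{H1}
\end{equation}
There is a jointly measurable, measure-preserving and ergodic action
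$(\tau_{t,x})$ of $\R\times\Z^d$ on $\Omega$ such that
\begin{equation}
 a_t(e)\circ\tau_{s,x}=a_{t+s}(e+x).                 \tag{$H_2$}\label{H2}
\end{equation}
This is the setting of \cite{BR}. We put
\[
 \vartheta_d=\frac{2d}{d+1}.
\]
For the positive result we also assume that
\begin{equation}
 \E\,T_e^{\vartheta}<\infty\quad\text{for some }\vartheta>\vartheta_d
 \text{ and every edge }e.                           \tag{$H_3$}\label{H3}
\end{equation}

\subsection{Main results and new ingredients}

\begin{maintheorem}\label{thm:A}
Let $d\geq1$ and assume \eqref{H1}--\eqref{H3}. Then the quenched invariance
principle holds.
\end{maintheorem}

\begin{maintheorem}\label{thm:B}
For every $d\geq1$ there are conductances with values in $\{0,1\}$, satisfying
\eqref{H2}, such that $\E T_e^\vartheta<\infty$ for every edge $e$ and every
$\vartheta<\vartheta_d$, while
\[
 T^{-1/2}\sup_{t\leq T}|X_t\cdot e_1|\longrightarrow0
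 \quad\text{in $\mathbf P$-probability}.
\]
In particular, both the quenched and the annealed invariance principle fail.
\end{maintheorem}

The critical exponent in \cite[Problem~1.3]{BR} is therefore $2d/(d+1)$, for
both principles. We do not decide whether a moment of order exactly
$\vartheta_d$ suffices. A second moment is enough in all dimensions, and no
smaller exponent has this property. A first moment, which guarantees a
non-degenerate diffusivity in static media, is not enough when $d\geq2$.

The exponent comes from time regularity. Integrating the heat equation shows
that a solution with unit energy density changes by $O(T)$ in time $T$.
Theorem~\ref{thm:time} improves this to $T^{d/(d+1)+\eps}$, with no lower bound
on the conductances. Its proof replaces the total heat in a set by a nonlinear
functional that is almost insensitive to flux between neighbours with nearly
equal values. Auxiliary functions with a similar role were used for products
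of projections in \cite{KKM}. Ours is built scale by scale from Moreau
envelopes \cite{Moreau} of the convex clustering penalty \cite{HJBV}. The
detection inequality then bounds the gradient of the corrector in $L^q$ for
some $q>1$. From this we control the corrector along the path of the walk,
rather than uniformly in space. That step adapts the forward--backward
martingales of \cite{LZ}, Lipschitz truncation \cite{KL}, and Maz'ya's dyadic
truncation argument for capacities \cite{Mazya}.

For Theorem~\ref{thm:B} we build walls across which a potential drops by a
large amount, although any two neighbours regularly take almost the same
value. At those moments their edge can be opened at little cost. The physical
model is the nearly reversible counterflow heat exchanger \cite{MP}, and the
layout borrows from nested dissection \cite{George} and fat-trees
\cite{Leiserson}. Testing the diffusivity with a potential and a flux is in the
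spirit of the variational principles of \cite{FP}.

\subsection{Organization of the paper}

Section~\ref{sec:tools} collects notation and martingale estimates.
Section~\ref{sec:time} contains the time regularity, the detection inequality
and the resulting uniform bounds. Theorem~\ref{thm:A} is proved in
Section~\ref{sec:limit}, and Theorem~\ref{thm:B} in Section~\ref{sec:sharp},
which depends only on Section~\ref{sec:tools}.

\section{Functional framework and martingale tools}\label{sec:tools}

We assume \eqref{H1}--\eqref{H2} in this section and the next two. We write
$|x|$ for the maximum norm on $\Z^d$ and $\nabla u(x,y)=u(y)-u(x)$. A
\emph{flux} is an antisymmetric function $\alpha$ on oriented edges, and
$\Div\alpha(x)=\sum_{y\sim x}\alpha(x,y)$. Thus $L_tu=\Div(a_t\nabla u)$. Sums
over $e$ run over unoriented edges.

A random field is \emph{stationary} if it transforms as in \eqref{H2}. A
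function $u(t,x)$ has \emph{stationary increments} if
\[
 u(t+s,x+y)-u(s,y)=\bigl(u(t,x)-u(0,0)\bigr)\circ\tau_{s,y}.
\]
Solutions of differential equations are locally absolutely continuous in $t$,
and the equations hold for a.e.\ $t$. For a stationary flux $\alpha$ set
\[
 \cE(\alpha)=\E\sum_{y\sim0}a_0(0,y)\,\alpha_0(0,y)^2,
\]
\[
 \cS_t(\alpha)=\sum_{s\leq t}\alpha_s(X_{s-},X_s),\qquad
 \cI_t(\alpha)=\int_0^t\Div(a_s\alpha_s)(X_s)\,ds,
\]
where the sum runs over the jump times of $X$.

\begin{lemma}\label{lem:ergodic}
The Markov process $\tau_{t,X_t}\omega$ is stationary under $\mathbf P$. It is
ergodic if $T_e<\infty$ a.s.\ for every $e$.
\end{lemma}

\begin{proof}
This is standard; see \cite{BR}. The transition kernels are doubly stochastic,
and together with \eqref{H2} this gives stationarity. Let $A\subset\Omega$ be
invariant for the process. Since $P^\omega(X_t=0)\geq e^{-2dt}$, it is
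invariant under time shifts. For $y\sim0$ we have $P^\omega(X_t=y)>0$ when
$t\geq T_{\{0,y\}}$. Hence $A$ is also invariant under space shifts, and it is
trivial.
\end{proof}

\begin{lemma}\label{lem:LZ}
For every stationary flux $\alpha$ with $\cE(\alpha)<\infty$ and every $T>0$,
\[
 \mathbf E\sup_{t\leq T}\bigl(\cS_t(\alpha)^2+\cI_t(\alpha)^2\bigr)
 \leq CT\cE(\alpha).
\]
\end{lemma}

\begin{proof}
We follow \cite{LZ}. The process $\cS-\cI$ is a martingale, with variance
$T\cE(\alpha)$ at time $T$. Fix $\omega$ and start the walk from the counting
measure on $\Z^d$. By symmetry of the rates, $X_{(T-t)-}$ is the walk with
conductances $a_{T-t}$, again started from the counting measure. By translation
invariance, under $\mathbf P$ the reversed path, viewed from its starting
point, is therefore the annealed walk for the reversed conductances. Since
$\alpha$ is antisymmetric, the corresponding martingale for this path is
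\[
 -(\cS+\cI)_T+(\cS+\cI)_{(T-t)-},
\]
and it has the same terminal variance. Apply Doob's inequality to both
martingales.
\end{proof}

\section{Time regularity and uniform estimates}\label{sec:time}

\subsection{An almost conserved functional}

Let $B$ be a finite set with weights $0<\eta_x\leq1$, and let $k>0$. For
$v,w\in\R^B$ put
\[
 \|v\|_\eta^2=\sum_x\eta_xv_x^2,\qquad
 Q(v)=\frac k2\sum_{x,y\in B}\eta_x\eta_y|v_x-v_y|,
\]
and let $\Pi w$ be the minimizer of $v\mapsto\frac12\|w-v\|_\eta^2+Q(v)$.

\begin{lemma}\label{lem:prox}
The map $\Pi$ is $1$-Lipschitz for $\|\cdot\|_\eta$, preserves the order and
the sum $\sum_x\eta_xw_x$, and commutes with the addition of constants.
Moreover $v=\Pi w$ satisfies, for all $x,y\in B$,
\begin{equation}\label{eq:fuse}
 |v_x-w_x|\leq k|B|,\qquad
 |v_x-v_y|\leq\bigl(|w_x-w_y|-k(\eta_x+\eta_y)\bigr)_+ .
\end{equation}
\end{lemma}

\begin{proof}
The proximal map of a convex function is $1$-Lipschitz, and $Q$ is unchanged
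by adding constants. The optimality condition reads
\[
 w_x=v_x+k\sum_z\eta_z\sigma_{xz},
\]
where $\sigma$ is antisymmetric, $|\sigma|\leq1$, and
$\sigma_{xz}=\operatorname{sign}(v_x-v_z)$ if $v_x\neq v_z$. This gives the
conservation of the sum and the first bound. If $v_x>v_y$, then
$\sigma_{xz}-\sigma_{yz}$ is non-negative for all $z$ and equals $1$ for
$z=x,y$. This gives the second bound.

Finally, let $w\leq w'$, with images $v,v'$ and coefficients $\sigma,\sigma'$,
and put $A=\{v>v'\}$. For $x\in A$ and $z\notin A$ we have
$\sigma_{xz}\geq\sigma'_{xz}$. Summing the optimality conditions over $A$ gives
$\sum_A\eta(v-v')\leq\sum_A\eta(w-w')\leq0$, so $A$ is empty.
\end{proof}

\begin{proposition}\label{prop:functional}
Let $\eps>0$. There is $C=C(d,\eps)$ such that, for every $R\geq1$ and every
finite $S\subset\Z^d$, there is a $C^1$ function $\cF$ of the variables $u_x$,
$\dist(x,S)\leq CR$, with the following properties. Write
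$\psi_x=\partial\cF/\partial u_x$ and $\Lambda=R^{d-1+\eps}$. Then, for all
$u,u'$,
\begin{enumerate}
\item[(a)] $|\cF(u)-\sum_{x\in S}u_x|\leq C\Lambda|S|$;
\item[(b)] $0\leq\psi\leq C$ and $\sum_x\psi_x=|S|$;
\item[(c)] $\|\psi(u)-\psi(u')\|_{\ell^2}\leq C\|u-u'\|_{\ell^2}$;
\item[(d)] $|\psi_x-\psi_y|\leq C|u_x-u_y|+CR^{-1}\sqrt{\psi_x+\psi_y}$
whenever $x\sim y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $n=\lceil1/\eps\rceil$. Keeping $\Lambda$ fixed, we prove the statement
with $R$ replaced by $L=R^{i/n}$ in (d) and in the range of dependence, by
induction on $i=0,\dots,n$. The constant may grow at each of these $n$ steps.
For $L=1$ take $\cF(u)=\sum_Su_x$.

Assume the statement at scale $\ell$, and let $L=\ell R^{1/n}$. We may suppose
that $S$ lies in a cube of side $L$. Indeed, a general set can be split along a
grid of such cubes, and the resulting functions can be added because their
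ranges of dependence have bounded overlap.

Let $\cG$ be the function for $S$ at scale $\ell$. Replacing it by
$s\cG(\cdot/s)$, with $s$ a large constant, we make the constant in (c) and the
first constant in (d) equal to $\frac12$. By (b), its gradient then satisfies
\begin{equation}\label{eq:G}
 |\partial_x\cG(v)-\partial_y\cG(v)|\leq\tfrac12|v_x-v_y|+k
 \quad(x\sim y),\qquad k=C/\ell.
\end{equation}
Let $B'\supset S$ be a cube of side $CL$ containing the variables of $\cG$. Put
\[
 \zeta_x=\bigl(1-\dist(x,B')/L\bigr)_+,\qquad \eta=\zeta^2,\qquad
 B=\{\eta>0\},
\]
and define
\[
 \cF(u)=\min_{v\in\R^B}\Bigl[\tfrac12\|u-v\|_\eta^2+Q(v)+\cG(v)\Bigr]
       -\min_{v\in\R^B}\Bigl[\tfrac12\|u-v\|_\eta^2+Q(v)\Bigr].
\]
Both problems are strongly convex, since $\eta=1$ on $B'$ and $\partial\cG$ is
$\frac12$-Lipschitz. Call the minimizers $v'$ and $v$, respectively, and put
$\varphi=\partial\cG(v')$. Then
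\[
 v=\Pi u,\qquad v'=\Pi(u-\varphi).
\]
Consequently $v$ and $v'$ are Lipschitz functions of $u$ for $\|\cdot\|_\eta$,
with constants $1$ and $2$. The envelope formula shows that $\cF$ is $C^1$,
with
\[
 \psi=\eta(u-v')-\eta(u-v)=\eta p,\qquad p=v-v'.
\]
This proves (c). By Lemma~\ref{lem:prox}, $0\leq p\leq\max\varphi\leq C$ and
$\sum\eta p=\sum\eta\varphi=|S|$, which is (b).

Using each minimizer as a competitor in the other problem gives
$\cG(v')\leq\cF(u)\leq\cG(v)$. By \eqref{eq:fuse}, both $v$ and $v'$ differ from
$u$ at each site by at most $k|B|+C\leq CL^d/\ell\leq C\Lambda$. So (a) for
$\cG$ implies (a) for $\cF$.

It remains to check (d). Consider first an edge inside $B$. If it has no
endpoint in $B'$, then $\nabla\varphi=0$ on it and
$|\nabla v'|\leq|\nabla u|$. Otherwise $\eta_x+\eta_y\geq1$, and
\eqref{eq:fuse} and \eqref{eq:G} give
\[
 |\nabla v'|\leq\bigl(|\nabla u|+|\nabla\varphi|-k\bigr)_+
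 \leq|\nabla u|+\tfrac12|\nabla v'|.
\]
Since also $|\nabla v|\leq|\nabla u|$, we have $|\nabla p|\leq3|\nabla u|$ in
both cases. Now let $x\in B$ and $y\sim x$ with $\zeta_x\geq\zeta_y$, and write
\[
 \psi_x-\psi_y=(\eta_x-\eta_y)p_x+\eta_y(p_x-p_y),
\]
the last term being absent if $y\notin B$. That term is bounded by
$3|u_x-u_y|$, and the first by $2\zeta_xp_x/L\leq C\sqrt{\psi_x}/L$.
\end{proof}

\subsection{Time translations}

\begin{theorem}\label{thm:time}
Let $\beta>d/(d+1)$. Suppose that $u$ has stationary increments, $f$ is
stationary and $\partial_tu+L_tu=f$. Then, for all $T\geq1$ and $\lambda>0$,
\[
 \lambda^2\,\PP\bigl(|u(T,0)-u(0,0)|>\lambda\bigr)
 \leq C(d,\beta)\bigl(T^{2\beta}\cE(\nabla u)+T^2\,\E f^2\bigr).
\]
\end{theorem}

\begin{proof}
Put $R=T^{1/(d+1)}$ and $\eps=2\beta(d+1)-2d$. Fix $\omega$, and let $\cF$ be
given by Proposition~\ref{prop:functional} for
\[
 S=\{x:|x|\leq R,\ u(T,x)-u(0,x)>\lambda\}.
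\]
For $s>0$, with $\psi$ evaluated at $u(t)/s$,
\[
 \frac d{dt}\,s\cF\bigl(u(t)/s\bigr)=\sum_ea\,\nabla u\,\nabla\psi+\sum_x\psi f.
\]
Let $D=\int_0^T\sum_ea|\nabla u|^2dt$ and $F=\int_0^T\sum_xf^2dt$, with both
sums restricted to distance $CR$ from the origin. We integrate in time and use
(a), (b), (d), the bound $a\leq1$ and the Cauchy--Schwarz inequality:
\[
 \lambda|S|\leq Cs\Lambda|S|+\frac{CD}s
 +C\sqrt{T|S|}\,\Bigl(\frac{\sqrt D}R+\sqrt F\Bigr).
\]
Optimizing in $s$ gives $\lambda^2|S|\leq C(\Lambda+TR^{-2})D+CTF$. Now take
expectations. We have $\E D\leq CR^dT\cE(\nabla u)$,
$\E F\leq CR^dT\,\E f^2$ and $T(\Lambda+TR^{-2})\leq2T^{2\beta}$, while $\E|S|$
is comparable to $R^d\,\PP(u(T,0)-u(0,0)>\lambda)$. The same argument applies
to $-u$.
\end{proof}

\subsection{The detection inequality}

\begin{lemma}\label{lem:detection}
If $T_e\leq T$, then every continuous $g:[0,T]\to\R$ satisfies
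\[
 |g(0)|\leq\sup_{t\leq T}|g(t)-g(0)|
 +\Bigl(\int_0^Ta_t(e)\,g(t)^2\,dt\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Integrate $|g(0)|\leq|g(t)-g(0)|+|g(t)|$ against the probability measure
$a_t(e)\,dt$ on $[0,T_e]$, and use the Cauchy--Schwarz inequality.
\end{proof}

We apply this to the resolvent approximation of the corrector \cite{KV}. Fix a
coordinate vector $\xi$ and let $V(t,\cdot)=L_t(\xi\cdot x)$. For
$0<\kappa\leq1$ put
\[
 \chi_\kappa(t,x)=\int_0^\infty e^{-\kappa s}E^\omega_{t,x}V(t+s,X_{t+s})\,ds,
 \qquad u_\kappa=\xi\cdot x+\chi_\kappa,
\]
where the walk starts from $x$ at time $t$. The field $\chi_\kappa$ is
stationary, bounded and Lipschitz in $t$, and
$\partial_tu_\kappa+L_tu_\kappa=\kappa\chi_\kappa$. Multiply this equation by
$\chi_\kappa$ and take expectations. The time derivative drops out by
stationarity, and summation by parts gives
$2\kappa\E\chi_\kappa^2+\cE(\nabla u_\kappa)\leq(2\cE(\nabla u_\kappa))^{1/2}$.
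Hence
\begin{equation}\label{eq:energy}
 \cE(\nabla u_\kappa)\leq2,\qquad \kappa\,\E\chi_\kappa^2\leq1.
\end{equation}

\begin{proposition}\label{prop:uniform}
Under \eqref{H3} there is $q\in(1,2)$ such that, on every edge,
$\nabla u_\kappa$ is bounded in $L^q(\PP)$ uniformly in $\kappa$.
\end{proposition}

\begin{proof}
Choose $\beta$ with $d/(d+1)<\beta<\min(1,\vartheta/2)$; in particular
$\beta>\frac12$. Then choose $p<2$ close to $2$ and $q>1$ close to $1$, so that
\begin{equation}\label{eq:exponents}
 \beta p>1,\qquad q\beta<\vartheta(1-q/p).
\end{equation}
We claim that $\|u_\kappa(T,0)-u_\kappa(0,0)\|_{L^p}\leq CT^\beta$ for all
$T>0$. For $T\leq1$ this holds because $\partial_tu_\kappa$ is bounded in $L^2$
by \eqref{eq:energy}. For $1\leq T\leq1/\kappa$ it follows from
Theorem~\ref{thm:time}, since $p<2$ and
$T^2\E(\kappa\chi_\kappa)^2\leq T$. For $T\geq1/\kappa$ the norm is at most
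$2\|\chi_\kappa\|_{L^2}\leq2\sqrt T$.

Chaining over the dyadic subintervals of $[0,T]$ now gives
\[
 \Bigl\|\sup_{t\leq T}|u_\kappa(t,0)-u_\kappa(0,0)|\Bigr\|_{L^p}
 \leq C\sum_{i\geq0}2^{i/p}(2^{-i}T)^\beta\leq CT^\beta .
\]
Let $g(t)$ be the gradient of $u_\kappa(t,\cdot)$ on $e$, and let $Y_T$ be the
right-hand side in Lemma~\ref{lem:detection}. By the last bound and
\eqref{eq:energy}, $\|Y_T\|_{L^p}\leq CT^\beta$ for $T\geq1$. Since $T_e\geq1$,
the inequalities of H\"older and Markov yield
\[
 \E|g(0)|^q\leq\sum_{i\geq0}\E\bigl[Y_{2^i}^q\,;\,2^{i-1}<T_e\leq2^i\bigr]
 \leq C\sum_{i\geq0}2^{iq\beta}\,2^{-i\vartheta(1-q/p)}.
\]
The series converges by \eqref{eq:exponents}.
\end{proof}

\section{The homogenized walk}\label{sec:limit}

In this section \eqref{H3} is in force.

\subsection{The harmonic coordinate}

\begin{proposition}\label{prop:Phi}
There is $\Phi:\R\times\Z^d\to\R^d$ with stationary increments such that
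$\Phi(0,0)=0$, $\partial_t\Phi+L_t\Phi=0$, $\nabla\Phi\in L^q(\PP)$ and
$\E\Phi(0,y)=y$ for $y\sim0$. The symmetric matrix $\Sigma$ defined by
$\xi\cdot\Sigma\xi=\cE(\nabla(\xi\cdot\Phi))$ is finite and positive definite.
\end{proposition}

\begin{proof}
We construct one component at a time. By Proposition~\ref{prop:uniform} and
Mazur's lemma, there are convex combinations $u^i$ of the $u_\kappa$,
$\kappa\leq1/i$, whose gradients converge in $L^q(\PP)$. By \eqref{eq:energy},
$\kappa\chi_\kappa\to0$ in $L^2$, so $\partial_tu^i$ converges in $L^q(\PP)$ as
well. Pass to a subsequence with summable errors. On a shift-invariant set of
full measure, $\nabla u^i$ and $\partial_tu^i$ then converge in
$L^1_{\rm loc}(dt)$ at every edge and site. Hence $u^i-u^i(0,0)$ converges
locally uniformly. The limit has stationary increments and solves the equation.
Its gradient has the stated mean because $\E\nabla\chi_\kappa=0$, and it has
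finite energy by Fatou's lemma.

If $\xi\cdot\Sigma\xi=0$, then $a\nabla(\xi\cdot\Phi)=0$ for a.e.\ $t$, so
$\xi\cdot\Phi$ is constant in time. Lemma~\ref{lem:detection} shows that its
gradient vanishes. Taking expectations gives $\xi=0$.
\end{proof}

Put $\chi(t,x)=\Phi(t,x)-x$ and $Q_R=[-R^2,R^2]\times\{|x|\leq R\}$. We write
$(g)_A$ for the mean of $g$ over $A\subset\R\times\Z^d$.

\begin{lemma}\label{lem:average}
Almost surely, $(|\chi|)_{Q_R}=o(R)$ as $R\to\infty$.
\end{lemma}

\begin{proof}
For a stationary field in $L^q$, $q>1$, the means over boxes with a corner at
the origin converge a.s.\ to the expectation as all sides tend to infinity
\cite[Chapter~6]{Krengel}. Under parabolic rescaling, $\nabla\chi$ and
$a\nabla\Phi$ are therefore a.s.\ bounded in $L^1_{\rm loc}$, and they converge
in distributions to zero and to a constant, respectively.

Let $\chi^R(t,x)=R^{-1}\chi(R^2t,\lfloor Rx\rfloor)$ on $(-2,2)^{1+d}$, minus
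its mean. Its time derivative is the rescaled discrete divergence of
$-a\nabla\Phi$. So $\partial_t\chi^R$ is bounded in $L^1(-2,2;(C_0^1)')$, and
the Poincar\'e inequality then bounds $\chi^R$ in $L^1(-2,2;BV)$. Since $BV$
embeds compactly in $L^1$, a family with these two bounds is precompact in
space--time $L^1$ \cite[Corollary~4]{Simon}. All first derivatives of $\chi^R$
tend to zero in distributions, so $\chi^R\to0$ in $L^1$.

Thus $c_R=(\chi)_{Q_R}$ satisfies $(|\chi-c_R|)_{Q_R}=o(R)$. It follows that
$c_R-c_{R/2}=o(R)$, and summation over dyadic scales gives $c_R=o(R)$.
\end{proof}

\subsection{The corrector along the walk}

\begin{proposition}\label{prop:path}
For every $\delta\in(0,1)$ there is a $\mathbf P$-a.s.\ finite random variable
$Z$ such that
\[
 |\chi(t,X_t)|\leq Z+9\delta\bigl(|X_t|+\sqrt t\bigr)\qquad\forall\,t\geq0.
\]
\end{proposition}

\begin{proof}
We treat one component, still written $\chi$, and likewise for $\Phi$. For
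$z=(t,x)$ let $\|z\|=|x|+\sqrt{|t|}$. Let $G$ be the stationary set of points
$z$ such that
\[
 (|\chi-\chi(z)|)_{z+Q_R}\leq c\delta R\qquad\forall\,R\geq R_0,
\]
where $c=c(d)>0$ is small. By Lemma~\ref{lem:average} we can fix $R_0$ with
$\PP(0\in G)>0$, and then $G$ has positive measure a.s.\ by ergodicity. For
$z,z'\in G$ and $R=R_0+\|z-z'\|$ we have $z+Q_R\subset z'+Q_{2R}$. If $c$ is
small enough, this gives $|\chi(z)-\chi(z')|\leq\delta(R_0+\|z-z'\|)$. Hence
\[
 \chi_*(z)=\essinf_{z'\in G}\bigl[\chi(z')+\delta\|z-z'\|\bigr]
\]
is finite and $\delta$-Lipschitz for $\|\cdot\|$, and $h=\chi-\chi_*$ is
stationary. It suffices to prove that, $\mathbf P$-a.s.,
\begin{equation}\label{eq:h}
 \sup_{t\leq R^2}|h(t,X_t)|\leq4\delta R
 \quad\text{for all large dyadic }R.
\end{equation}

Define the stationary field
$h_R(t,x)=\chi(t,x)-R^{-2}\int_t^{t+R^2}\chi_*(s,x)\,ds$. With
$\Gamma=2+|\nabla\Phi|$, it satisfies
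\[
 |h_R-h|\leq\delta R,\qquad |\nabla h_R|\leq\Gamma,\qquad
 |\partial_th_R+L_t\Phi|\leq\delta/R.
\]
Fix a smooth $F:\R\to[0,1]$ equal to $0$ on $[-2,2]$ and to $1$ outside
$(-3,3)$. Put
\[
 Y=F\Bigl(\frac{h_R}{\delta R}\Bigr),\qquad
 b=\frac1{\delta R}F'\Bigl(\frac{h_R}{\delta R}\Bigr),
\]
and let $\bar b$ be the mean of $b$ over the two endpoints of an edge. Then
\[
 \partial_tY=-\Div(a\bar b\,\nabla\Phi)+\varrho,\qquad
 |\varrho(x)|\leq\sum_{y\sim x}a|\nabla b|\Gamma+|b(x)|/R.
\]
Therefore
\[
 Y(t,X_t)-Y(0,0)=\cS_t(\nabla Y)-\cI_t(\bar b\,\nabla\Phi)
 +\int_0^t\varrho(s,X_s)\,ds.
\]
Let $A_R$ be the event that this difference equals $1$ for some $t\leq R^2$. By
Lemmas~\ref{lem:ergodic} and~\ref{lem:LZ},
\[
 \mathbf P(A_R)\leq C\sum_{y\sim0}\E\,W_R(y),\qquad
 W_R(y)=R^2a\bigl(|\nabla Y|^2+\bar b^2\Gamma^2+|\nabla b|\Gamma\bigr)
 +R|b(0,0)|,
\]
where the edge functions are evaluated on $(0,y)$ at time $0$.

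We sum $W_R(y)$ over dyadic $R$, for fixed $\omega$. If
$2\delta R<|h_R|<3\delta R$ at an endpoint of the edge, then
$\delta R<|h|<4\delta R$ there. This happens for at most four values of $R$,
and each of them contributes at most $C_\delta(1+a\Gamma^2)$. For every other
$R$, the function $b$ vanishes at both endpoints, and $\nabla Y\neq0$ forces
$\delta R\leq\Gamma$. Together these values contribute at most
$C_\delta a\Gamma^2$. Since $\E\,a\Gamma^2<\infty$, we obtain
$\sum_R\mathbf P(A_R)<\infty$.

For large $R$ we have $Y(0,0)=0$ and, by the Borel--Cantelli lemma, $A_R$ does
not occur. Then $|h_R(t,X_t)|<3\delta R$ for all $t\leq R^2$, which proves
\eqref{eq:h}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For a.e.\ $\omega$, the process
$M_t=\Phi(t,X_t)=\cS_t(\nabla\Phi)-\cI_t(\nabla\Phi)$ is a square-integrable
$P^\omega$-martingale. By Lemma~\ref{lem:ergodic},
$\langle M\rangle_T/T\to\Sigma$ a.s. The same lemma shows that the compensator
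of $\sum_{s\leq T}|\Delta M_s|^2\mathbf 1_{\{|\Delta M_s|>K\}}$, divided by $T$,
converges a.s.\ to a constant that tends to zero as $K\to\infty$. This gives
the Lindeberg condition. These are the two hypotheses of the martingale
functional central limit theorem \cite[Theorem~5.1]{Helland}, so
$T^{-1/2}M_{T\cdot}$ converges under $P^\omega$ to Brownian motion with
covariance $\Sigma$.

For $\delta\leq1/18$, Proposition~\ref{prop:path} gives
$|X_t-M_t|\leq2Z+18\delta(|M_t|+\sqrt t)$. Letting $T\to\infty$ and then
$\delta\to0$, we get $T^{-1/2}\sup_{t\leq T}|X_t-M_t|\to0$ in
$P^\omega$-probability. By Proposition~\ref{prop:Phi}, $\Sigma$ is positive
definite.
\end{proof}

\section{Sharpness of the exponent}\label{sec:sharp}

The counterexample is a random stack of periodic walls. Fix $n\geq1$ and put
$r=2^n$. The wall of order $n$ consists of the edges $\{x,x+e_i\}$,
$1\leq i\leq d$, with $-2\leq x_1<4r-2$. For an edge function periodic in
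$(t,x_2,\dots,x_d)$, let $\langle\cdot\rangle$ denote its sum over $i$ and these
values of $x_1$, averaged over $(t,x_2,\dots,x_d)$. Under this average $T_e$ is
measured from time $t$. Constants do not depend on $n$.

\begin{proposition}\label{prop:wall}
There are conductances $a\in\{0,1\}$, a bounded function $u$ and a bounded flux
$\alpha$, all periodic in $(t,x_2,\dots,x_d)$, and a number $U\geq r^d$, such
that
\begin{enumerate}
\item[(a)] $\partial_tu=\Div(a\alpha)$;
\item[(b)] $u=-U$ on $\{x_1\leq-2\}$, $u=U$ on $\{x_1\geq4r-2\}$, and
$\alpha=0$ on every edge meeting these half-spaces;
\item[(c)] $\langle a(|\nabla u|^2+\alpha^2)\rangle\leq Cn^3$;
\item[(d)] $\langle T_e^\vartheta\rangle\leq C_\vartheta\,r^{(d+1)\vartheta}$
for every $\vartheta>\frac12$.
\end{enumerate}
\end{proposition}

For $d=1$ this is immediate. Take $U=r$ and $\alpha=0$, let $u$ jump across the
edge $\{0,1\}$, open this edge for one unit of time in every $r^2$, and keep all
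other edges open. In the next three subsections $d\geq2$.

It helps to read $u$ as a temperature. With a suitable conductance, a heat flux
$j$ across an edge costs about $|j||\nabla u|+j^2$, so heat should move only
between sites of similar temperature. We split the wall into thin connected
sets, called carriers. The temperature of each carrier sweeps back and forth
through an interval, and at all times the carrier touches a smaller one of
nearly the same temperature.

\subsection{Blocks and carriers}

Coordinate directions are numbered modulo $d$. A \emph{block of height}
$m\geq0$ is a box with $4\cdot2^{\lceil i/d\rceil}-3$ sites in direction $i$, for
$m-d<i\leq m$. Its sides are comparable to $\rho_m=2^{m/d}$. A block of height
$0$ is a single site. A block of height $m\geq1$ consists of two blocks of
height $m-1$, its \emph{children}, and a \emph{slab} of three layers between
them, normal to direction $m$. We start from the cube $B_*=[0,4r-4]^d$, which
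has height $N=dn$, and consider only this cube and its descendants.

In a block of height $m$, measure coordinates from the lowest corner and put
$z_i=\lfloor x_i/4\rfloor$, so that $0\leq z_i<2^{\lceil i/d\rceil}$ for
$m-d<i\leq m$. Let $W_m$ be the set of values of the $(d-2)$-tuple
$(z_{m-2},\dots,z_{m-d+1})$, and define
\[
 \pi:W_{m+1}\to W_m,\qquad
 \pi(w_1,\dots,w_{d-2})=(w_2,\dots,w_{d-2},\lfloor w_1/2\rfloor).
\]
For $d=2$, and also for $m\leq1$, the set $W_m$ is a single point.

The slab of a block $B$ of height $m\geq1$ is divided into \emph{carriers}
$(B,w)$, $w\in W_m$, as follows. Call a site of the slab \emph{exceptional} if it
lies in the middle layer and $x_{m-1}\in4\Z$. An exceptional site is given the
index $\pi(z_{m-1},\dots,z_{m-d+2})$. Every other site of the slab is given the
index $(z_{m-2},\dots,z_{m-d+1})$. A block of height $0$ is itself a carrier.
Finally we attach to $B_*$ two \emph{caps}, namely the adjacent layers $x_1=-1$
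and $x_1=4r-3$. A cap site joins the carrier
$(B_*,\pi(z_{N-1},\dots,z_{N-d+2}))$.

The carriers partition the capped cube $K$. If $x$ belongs to $(B,w)$, we write
$B_x=B$, call the height $m$ of $B$ the height of $x$, and put $\rho_x=\rho_m$.
Two sites $x,y$ are \emph{comparable} if one of $B_x,B_y$ contains the other.

\begin{lemma}\label{lem:carriers}
\begin{enumerate}
\item[(a)] A carrier of height $m$ is connected and has at most $C\rho_m$ sites.
There are at most $Cr^d/\rho_m$ sites of height $m$.
\item[(b)] Neighbouring sites of $K$ are comparable.
\item[(c)] If $B'$ is a child of $B$, then $(B,w)$ is adjacent to $(B',\pi w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The size bounds hold because $\pi$ is at most two-to-one and there are
$2^{N-m}$ blocks of height $m$. Statement (b) holds because a slab separates
the two children of its block. If $d=2$, the carriers are whole slabs, with the
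caps added at the top height, and the rest is clear. So let $d\geq3$.

In each outer layer of a slab of height $m\geq2$, the sites of index $w$ form a
box that crosses the block in direction $m-1$. The two boxes are joined through
the middle sites with $x_{m-1}\notin4\Z$. The exceptional sites of index $w$
form lines that cross the block in direction $m+1\equiv m-d+1$. Along such a
line the first $d-3$ entries of $(z_{m-2},\dots,z_{m-d+1})$ agree with those of
$w$, and the last entry takes every value. The line therefore touches the two
boxes, and the carrier is connected.

For each $w'\in W_{m+1}$, there is an exceptional line with
$(z_{m-1},\dots,z_{m-d+2})=w'$. It belongs to the carrier of index $\pi w'$, and
it ends next to a site of index $w'$ in an outer layer of the parent's slab.
This proves (c). For $m=N$ the same line touches the box with coordinates $w'$
in each cap, so the caps do not affect connectedness. Carriers of height $0$ or
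$1$ are single sites or three-site segments, for which the claims are immediate.
\end{proof}

Give $B_*$ the interval $I_{B_*}=[0,r^d]$, and give the two children of a block
$B$ the two closed halves of $I_B$. At height $m$ these intervals have length
$2^m=\rho_m^d$. Define phases $\phi_m:W_m\to\{0,\dots,2^{m+1}-1\}$ by $\phi_0=0$
and
\[
 \phi_{m+1}(w)=\phi_m(\pi w)+2^{m+1}(w_1\bmod2).
\]
For $d=2$ all phases are zero. The \emph{label} at time $t$ of a carrier $(B,w)$
of height $m$ is the unique point of $I_B$ congruent to
\[
 \pm\bigl(t/r+\phi_m(w)\bigr)\pmod{2^{m+1}}.
\]
It moves back and forth across $I_B$ with speed $1/r$ and period
$2r\rho_m^d$. We write $\lambda_x(t)$ for the label of the carrier containing
$x$.

\begin{lemma}\label{lem:labels}
At every time the following hold.
\begin{enumerate}
\item[(a)] If $B'$ is a child of $B$ and the label of $(B,w)$ lies in $I_{B'}$,
then $(B',\pi w)$ has the same label.
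\item[(b)] For any interval $J$, at most $C(\rho_m+|J|)$ sites of height at most
$m$ have their label in $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $\phi_{m+1}\equiv\phi_m\circ\pi\pmod{2^{m+1}}$.

For (b), we first show that the phases at height $m$ are $2^{2-d}\rho_m^2$-separated
modulo $2^{m+1}$. The map $\phi_m$ is injective by induction, because $w$ is
determined by $\pi w$ and the parity of $w_1$. Since $\pi^{d-2}$ halves every
entry, rounding down, $k=(d-2)\lceil m/d\rceil$ applications of $\pi$ send every
$w\in W_m$ to zero. If $k\leq m$, all values of $\phi_m$ are therefore multiples
of $2^{m-k}\geq2^{2-d}\rho_m^2$. If $k>m$, then $2^{2-d}\rho_m^2<1$ and
injectivity is enough.

It follows that at most $C(1+|J\cap I_B|/\rho_m^2)$ carriers of a block $B$ of
height $m$ have their label in $J$. The interval $J$ meets at most
$2+|J|/\rho_m^d$ of the intervals $I_B$, and $d\geq2$. So at most
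$C(\rho_m+|J|/\rho_m)$ sites of height $m$ have their label in $J$. Now sum over
the heights.
\end{proof}

\subsection{The potential and the flux}

We take for $u_x$ a smoothed rank of $\lambda_x$ among all labels. Let
$\sigma(s)=\max(-1,\min(1,s))$. For comparable $x,y\in K$ put
\[
 g_{xy}=\sigma\Bigl(\frac{\lambda_x-\lambda_y}{\max(\rho_x,\rho_y)}\Bigr).
\]
For incomparable sites put $g_{xy}=1$ if $I_{B_x}$ lies above $I_{B_y}$, and
$g_{xy}=-1$ otherwise. Then $g$ is antisymmetric, and
\begin{equation}\label{eq:sign}
 g_{xy}=\operatorname{sign}(\lambda_x-\lambda_y)
 \quad\text{whenever }|\lambda_x-\lambda_y|\geq\max(\rho_x,\rho_y).
\end{equation}
Define
\[
 u_x=\sum_{y\in K}g_{xy},\qquad U=|K|.
\]
The function $u$ is Lipschitz in time and constant on each carrier.

\begin{lemma}\label{lem:potential}
If $B_{x'}\subset B_x$, then
$|u_x-u_{x'}|\leq Cn(\rho_x+|\lambda_x-\lambda_{x'}|)$. If $x$ lies in a cap,
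then $|u_x+U|\leq Cr$ when $\lambda_x\leq2$, and $|u_x-U|\leq Cr$ when
$\lambda_x\geq r^d-2$.
\end{lemma}

\begin{proof}
Put $\Delta=|\lambda_x-\lambda_{x'}|$. If $\rho_y\leq\rho_x$, then by
\eqref{eq:sign} we have $g_{xy}=g_{x'y}$ unless
$|\lambda_y-\lambda_x|\leq\rho_x+\Delta$. By Lemma~\ref{lem:labels}(b), these
sites contribute at most $C(\rho_x+\Delta)$ to $|u_x-u_{x'}|$.

A site $y$ of height $m$, with $\rho_m>\rho_x$, is comparable to both of $x,x'$
or to neither. In the second case $g_{xy}=g_{x'y}$. In the first case
$|g_{xy}-g_{x'y}|\leq\min(2,\Delta/\rho_m)$, and the difference is non-zero for
at most $C(\rho_m+\Delta)$ sites. Each such height thus contributes at most
$C\Delta$, and there are at most $dn$ of them.

The bounds in the caps follow from \eqref{eq:sign} and
Lemma~\ref{lem:labels}(b) with $m=N$.
\end{proof}

\begin{lemma}\label{lem:flux}
There is a time-periodic flux $j$ on the edges inside $K$ such that, for
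a.e.\ $t$,
\[
 \partial_tu=\Div j,\qquad |j|\leq C,\qquad
 \sum_e\bigl(|j||\nabla u|+j^2\bigr)\leq Cn^3r^{d-1}.
\]
\end{lemma}

\begin{proof}
Fix $t$. Call a pair $\{x,y\}$ \emph{active of height $m$} if, for a suitable
order, $B_y\subset B_x$, the site $x$ has height $m$, and
$|\lambda_x-\lambda_y|\leq\rho_m$. Only active pairs have
$\partial_tg_{xy}\neq0$, and they satisfy $|\partial_tg_{xy}|\leq2/(r\rho_m)$. By
Lemmas~\ref{lem:carriers}(a) and~\ref{lem:labels}(b), there are at most $Cr^d$
active pairs of each height.

We join an active pair by a path $\gamma_{xy}$. Let $\mu=\lambda_y(t)$, and let
$B^0\subset B_y$ be the first block of height $0$, in a fixed order, with
$\mu\in I_{B^0}$. By Lemma~\ref{lem:carriers}(c), repeated application of $\pi$
gives a chain of adjacent carriers descending from the carrier of $y$ to $B^0$,
and another chain descending from the carrier of $x$ to $B^0$. By
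Lemma~\ref{lem:labels}(a), all carriers of the first chain have label $\mu$ at
time $t$. Following the current sweep of $\lambda_x$ forwards or backwards, we
find $t'$ with $|t'-t|\leq r\rho_m$ and $\lambda_x(t')=\mu$. At time $t'$ all
carriers of the second chain have label $\mu$. At time $t$ their labels are
therefore within $\rho_m$ of $\mu$.

Let $\gamma_{xy}$ run from $x$ to $B^0$ and then to $y$ through these two chains,
using each edge at most twice. Its length is at most
$C\sum_{i\leq m}\rho_i\leq C\rho_m$. It changes carrier at most $2N$ times, so
Lemma~\ref{lem:potential} gives
\[
 \sum_{e\in\gamma_{xy}}|\nabla u(e)|\leq Cn^2\rho_m .
\]
Let $j$ be the sum, over active pairs, of $\partial_tg_{xy}$ times the unit flow
from $x$ to $y$ along $\gamma_{xy}$. By antisymmetry of $g$, we have
$\Div j=\partial_tu$. The preceding bounds give
\[
 \sum_e|j|\leq Cnr^{d-1},\qquad \sum_e|j||\nabla u|\leq Cn^3r^{d-1}.
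\]
If a path of height $m$ uses a given edge, then $\lambda_x$ and $\lambda_y$ are
within $2\rho_m$ of the labels of the endpoints of that edge. By
Lemma~\ref{lem:labels}(b) there are at most $C\rho_m^2$ such pairs. Hence
$|j|\leq C\sum_{m\leq N}\rho_m/r\leq C$, and so $\sum_ej^2\leq Cnr^{d-1}$.
\end{proof}

\subsection{The periodic wall}

\begin{proof}[Proof of Proposition~\ref{prop:wall} for $d\geq2$]
Extend $u$ and $j$ by even reflections in the directions $2,\dots,d$. Set
$u=\mp U$ in the two half-spaces of (b), and $j=0$ on all remaining edges. On
edges between two reflected copies of $K$, and on edges inside the half-spaces,
$\nabla u=j=0$. We keep these edges open at all times.

Let $e=\{x,x'\}$ be an edge inside $K$. By Lemma~\ref{lem:carriers}(b) we may
assume that $B_{x'}\subset B_x$, and we call the height $m$ of $x$ the height of
$e$. The label $\lambda_x$ sweeps through $I_{B_x}$, and $\lambda_{x'}$ stays in
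this interval, so the two agree at some time $t_e$. Both labels have period
$2r\rho_m^d$. Define the \emph{window} of $e$ as
\[
 O_e=[t_e,t_e+1]+2r\rho_m^d\,\Z.
\]
For an edge from a cap site $x$ to the left or right half-space, use the same
definition with $m=N$ and with $\lambda_x(t_e)=0$ or $r^d$, respectively. In all
cases Lemma~\ref{lem:potential} gives $|\nabla u(e)|\leq Cn\rho_m$ on $O_e$.

Put $\bar a(e)=1$ on $O_e$. At other times put
$\bar a=|j|/(|j|+|\nabla u|)$, with $\bar a=0$ if $j=0$. Let $\alpha=j/\bar a$,
with $\alpha=0$ if $j=0$. Then $\alpha$ is bounded, $j=\bar a\alpha$, and
\[
 \bar a\bigl(|\nabla u|^2+\alpha^2\bigr)
 \leq2|j||\nabla u|+j^2+\mathbf 1_{O_e}|\nabla u|^2 .
\]
For one copy of $K$, the time average of the last term, summed over the edges,
is at most
\[
 C\sum_{m\leq N}\frac{r^d}{\rho_m}\cdot\frac{n^2\rho_m^2}{r\rho_m^d}
 \leq Cn^2r^{d-1}.
\]
The cross-section of $K$ has at least $r^{d-1}$ sites, so
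Lemma~\ref{lem:flux} gives (c) for $\bar a$. From any starting time, an edge of
height $m$ has $T_e\leq2r\rho_m^d$. Since $d\vartheta>1$,
\[
 \langle T_e^\vartheta\rangle
 \leq Cr+Cr^{1-d}\sum_{m\leq N}\frac{r^d}{\rho_m}(2r\rho_m^d)^\vartheta
 \leq C_\vartheta\,r^{(d+1)\vartheta},
\]
where the first term accounts for the edges that are always open. This is (d).

It remains to replace $\bar a$ by conductances in $\{0,1\}$. Lyapunov's
convexity theorem states that a function with values in $[0,1]$ on an interval
can be replaced by an indicator function without changing its integrals against
finitely many given integrable functions. Divide the time period into short
intervals. On each of them, and for each edge of a period cell, apply the
theorem to $\bar a$ and the four functions $\alpha$, $\alpha^2$, $|\nabla u|^2$
and $\mathbf 1_{O_e}$. The resulting $a$ equals $1$ a.e.\ in the windows, so (d)
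still holds. Redefine $u$ by equation (a), keeping its value at time $0$. The
new function agrees with the old one at the division points, so it is periodic.
The difference between the two tends to zero uniformly with the mesh. For a
small enough mesh, (c) holds with a larger constant.
\end{proof}

\subsection{The random environment}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $p_n=cn^44^{-dn}$, $n\geq1$, with $c$ chosen so that $\sum_np_n=1$. Stack
independent walls along direction $1$. Each wall has order $n$ with probability
$p_n$, and is translated in $(t,x_2,\dots,x_d)$ uniformly over its period cell.
The mean thickness $\ell=\sum_np_n2^{n+2}$ is finite. We size-bias the wall
containing the origin by its thickness, and place the origin in a uniformly
chosen layer of that wall.

The shift in direction $1$ is then a tower over a Bernoulli shift, so it
preserves the law and is ergodic. The other shifts preserve the law because the
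translations are uniform. Hence \eqref{H2} holds. For
$\frac12<\vartheta<\vartheta_d$, Proposition~\ref{prop:wall}(d) gives
\[
 \E\,T_e^\vartheta\leq C_\vartheta\sum_nn^4\,2^{n((d+1)\vartheta-2d)}<\infty .
\]

Now fix $n$. In the walls of order $n$ use the functions $u$ and $\alpha$ of
Proposition~\ref{prop:wall}. In all other walls take $u$ constant and
$\alpha=0$, and choose the additive constants so that the pieces match. This
defines a function $u$ with stationary increments and a stationary flux
$\alpha$, with
\[
 \partial_tu=\Div(a\alpha),\qquad \cE(\nabla u)+\cE(\alpha)\leq Cp_nn^3 .
\]
Normalize $u(0,0)=0$. Then $u(t,X_t)=\cS_t(\nabla u)+\cI_t(\alpha)$, and
Lemma~\ref{lem:LZ} gives
\[
 \mathbf E\sup_{t\leq T}u(t,X_t)^2\leq CTp_nn^3 .
\]
The function $u$ increases by $2U$ across each wall of order $n$, and its
oscillation within a wall is bounded. By the ergodic theorem, almost surely
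$u(t,x)=s_nx_1+o(|x_1|)$ as $|x_1|\to\infty$, uniformly in
$(t,x_2,\dots,x_d)$, where
\[
 s_n=2Up_n/\ell\geq2^{dn}p_n/\ell .
\]
Hence $|X_t\cdot e_1|\leq2|u(t,X_t)|/s_n+Z$ for all $t$, with $Z<\infty$ a.s.
For every $\delta>0$, Chebyshev's inequality yields
\[
 \limsup_{T\to\infty}\mathbf P\Bigl(\sup_{t\leq T}|X_t\cdot e_1|>\delta\sqrt T\Bigr)
 \leq\frac{Cp_nn^3}{\delta^2s_n^2}
 \leq\frac{Cn^3}{\delta^2\,4^{dn}p_n}\leq\frac C{\delta^2n}.
\]
The left-hand side does not depend on $n$, so it vanishes.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Andres}
S.~Andres, \emph{Homogenization theory of random walks in degenerate random
environment}, arXiv:2504.06690 (2025).

\bibitem{ACDS}
S.~Andres, A.~Chiarini, J.-D.~Deuschel and M.~Slowik, \emph{Quenched invariance
principle for random walks with time-dependent ergodic degenerate weights},
Ann. Probab. \textbf{46} (2018), 302--336.

\bibitem{BS}
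P.~Bella and M.~Sch\"affner, \emph{Quenched invariance principle for random
walks among random degenerate conductances}, Ann. Probab. \textbf{48} (2020),
296--316.

\bibitem{Biskup}
M.~Biskup, \emph{An invariance principle for one-dimensional random walks among
dynamical random conductances}, Electron. J. Probab. \textbf{24} (2019);
arXiv:1809.05401.

\bibitem{BP}
M.~Biskup and M.~Pan, \emph{An invariance principle for one-dimensional random
walks in degenerate dynamical random environments}, Electron. J. Probab.
\textbf{28} (2023), no.~153; arXiv:2209.02246.

\bibitem{BR}
M.~Biskup and P.-F.~Rodriguez, \emph{Limit theory for random walks in
degenerate time-dependent random environments}, J. Funct. Anal. \textbf{274}
(2018), 985--1046; arXiv:1703.02941.

\bibitem{DKT}
H.~Douanla, R.~Kenne Bogning and E.~Tetsadjio, \emph{Homogenization of
degenerate parabolic Signorini problems with vanishing storage and oscillating
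surface fluxes}, arXiv preprint (October 2026).

\bibitem{FP}
A.~Fannjiang and G.~Papanicolaou, \emph{Convection enhanced diffusion for
periodic flows}, SIAM J. Appl. Math. \textbf{54} (1994), 333--408.

\bibitem{George}
A.~George, \emph{Nested dissection of a regular finite element mesh}, SIAM J.
Numer. Anal. \textbf{10} (1973), 345--363.

\bibitem{Helland}
I.~S.~Helland, \emph{Central limit theorems for martingales with discrete or
continuous time}, Scand. J. Statist. \textbf{9} (1982), 79--94.

\bibitem{HJBV}
T.~D.~Hocking, A.~Joulin, F.~Bach and J.-P.~Vert, \emph{Clusterpath: an
algorithm for clustering using convex fusion penalties}, Proceedings of the
28th International Conference on Machine Learning, 2011.

\bibitem{KL}
J.~Kinnunen and J.~L.~Lewis, \emph{Very weak solutions of parabolic systems of
$p$-Laplacian type}, Ark. Mat. \textbf{40} (2002), 105--132.

\bibitem{KV}
C.~Kipnis and S.~R.~S.~Varadhan, \emph{Central limit theorem for additive
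functionals of reversible Markov processes and applications to simple
exclusions}, Comm. Math. Phys. \textbf{104} (1986), 1--19.

\bibitem{KKM}
B.~Kirchheim, E.~Kopeck\'a and S.~M\"uller, \emph{Do projections stay close
together?}, J. Math. Anal. Appl. \textbf{350} (2009), 859--871.

\bibitem{Krengel}
U.~Krengel, \emph{Ergodic Theorems}, de Gruyter, Berlin, 1985.

\bibitem{Leiserson}
C.~E.~Leiserson, \emph{Fat-trees: universal networks for hardware-efficient
supercomputing}, IEEE Trans. Comput. \textbf{C-34} (1985), 892--901.

\bibitem{LZ}
T.~J.~Lyons and W.~Zheng, \emph{A crossing estimate for the canonical process
on a Dirichlet space and a tightness result}, Ast\'erisque \textbf{157--158}
(1988), 249--271.

\bibitem{Mazya}
V.~Maz'ya, \emph{Sobolev Spaces with Applications to Elliptic Partial
Differential Equations}, 2nd ed., Springer, Heidelberg, 2011.

\bibitem{MP}
E.~G.~Mishchenko and P.~F.~Pshenichka, \emph{Reversible temperature exchange
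upon thermal contact}, Amer. J. Phys. \textbf{85} (2017), 23--29.

\bibitem{Moreau}
J.-J.~Moreau, \emph{Proximit\'e et dualit\'e dans un espace hilbertien}, Bull.
Soc. Math. France \textbf{93} (1965), 273--299.

\bibitem{MO}
J.-C.~Mourrat and F.~Otto, \emph{Anchored Nash inequalities and heat kernel
bounds for static and dynamic degenerate environments}, J. Funct. Anal.
\textbf{270} (2016), 201--228.

\bibitem{PSS}
Y.~Peres, A.~Stauffer and J.~E.~Steif, \emph{Random walks on dynamical
percolation: mixing times, mean squared displacement and hitting times},
Probab. Theory Related Fields \textbf{162} (2015), 487--530.

\bibitem{Simon}
J.~Simon, \emph{Compact sets in the space $L^p(0,T;B)$}, Ann. Mat. Pura Appl.
(4) \textbf{146} (1986), 65--96.

\end{thebibliography}
\end{document}
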